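\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}_p}

\title{A short proof of the error rate for support points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Mak and Joseph that support points, the minimizers of the energy distance to a distribution $F$ on $\R^p$, integrate at a faster rate than Monte Carlo. The original argument combines a limit theorem for degenerate V-statistics, a Berry--Esseen bound and a small-ball estimate. We use one grid and one variance computation. Each grid cube receives the integer part of its share of $n$ random points, and the mass left over is pooled and sampled by plain Monte Carlo. Under the same third-moment assumption, this removes the eigenvalue hypothesis and improves the logarithmic gain to a power of $n$. A separate refinement, which the main proof does not need, gives the best possible power.
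\end{abstract}

\section{Introduction}

This paper concerns the accuracy of \emph{support points}, which Mak and Joseph \cite{MJ} proposed for summarizing a distribution $F$ on $\R^p$ by $n$ equally weighted points. If $F_n$ is the empirical distribution (e.d.f.) of these points, the error in integrating a function $g$ is
\[
I(g;F,F_n)=\Big|\int g\,d(F_n-F)\Big|.
\]
The main guarantee in \cite{MJ}, Theorem 5 there, says that this error decays faster than the Monte Carlo (MC) rate $n^{-1/2}$. Write $|\cdot|$ for the Euclidean norm, and let $Y,Y'\sim F$ be independent. The theorem assumes that $\E|Y|^3<\infty$, and that the eigenvalues on $L_2(F)$ of the kernel $\E|x-Y|+\E|y-Y|-\E|Y-Y'|-|x-y|$ satisfy $\sum_k\lambda_k^{1/\alpha}<\infty$ for some $\alpha>1$. It concludes that
\begin{equation}\label{eq:MJ}
I(g;F,F_n)=\mathcal{O}\big\{\|g\|_{\G}\,n^{-1/2}(\log n)^{-(\alpha-1)/2}\big\}
\end{equation}
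for all $g$ in a Hilbert space $\G$, recalled below.

Existing arguments for such bounds fall into two classes, and both compare the minimizer with a random point set. The first uses an \emph{i.i.d.\ sample}. Its typical error has the MC order, so one must show that exceptionally good samples occur with positive probability. This is the route of \cite{MJ}. The second uses a \emph{stratified sample}, with one point in each of $n$ small cells of mass $1/n$. This idea is classical for sums of distances on spheres \cite{Al,St}. Colasanto, Focardi, Fornasier and Mattesini \cite{CFFM} recently used it to find the sharp rate for compactly supported, Ahlfors regular distributions, a class which does not cover the hypotheses of \eqref{eq:MJ}. The work in this second approach lies in constructing the cells. For general $F$, equal-mass decompositions are known from Wasserstein quantization, where they come from a greedy iteration \cite{Ch,Qu} or a multiscale allocation \cite{Se}. Related work includes rates better than MC for other kernels \cite{DM,XKS}, and a study of Riesz kernels by Hess-Childs, Rosenzweig and Serfaty, which is cited in \cite{RSW} and which we have not seen.

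The observation behind our proof is that small cells of equal mass are not needed. We take an ordinary grid with far fewer than $n$ cubes, and draw $\lfloor nF(A)\rfloor$ points from each cube $A$. These points have small variance because the cubes are small. Rounding loses less than one point per cube, so the remaining points are few, and the triangle inequality is enough to handle them. The allocation rule is borrowed from residual resampling in particle filtering \cite{LC}; a related rounding step is used for Wasserstein quantization in \cite{Bo}.

Section \ref{sec:main} gives the complete proof, draws some consequences, and compares it with earlier arguments. Section \ref{sec:sharp} sharpens the exponent, and Section \ref{sec:conc} closes with two remaining questions.

\section{Support points and their error rate}\label{sec:main}

\subsection{Definition}

Throughout, $F$ is a distribution with finite mean, concentrated on a set $\mathcal{X}\subseteq\R^p$. We identify distributions with measures. The continuity of $F$ assumed in \cite{MJ} will not be used.

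\begin{definition}[Energy distance and support points; \cite{SR,MJ}]
The \emph{energy distance} between $F$ and a distribution $G$ with finite mean is
\[
E(F,G)=-\iint|x-y|\,d(G-F)(x)\,d(G-F)(y).
\]
\emph{Support points} are $n$ points whose e.d.f.\ $F_n$ minimizes $E(F,\cdot)$ among all $n$-point e.d.f.s.
\end{definition}

\noindent Everything below holds whether the points range over $\mathcal{X}$ or over $\R^p$.

\begin{definition}[Integrands]
Fix $\psi\in\mathcal{X}$. The space $\G$ is the reproducing kernel Hilbert space on $\R^p$ with kernel
\[
K(x,y)=1+|x-\psi|+|y-\psi|-|x-y|.
\]
Thus $K_x=K(x,\cdot)\in\G$, and $g(x)=\langle g,K_x\rangle_{\G}$ for all $g\in\G$ and $x\in\R^p$.
\end{definition}

\noindent This is the space used in \cite{MJ}, with the same norm. It is introduced there as the native space of $-|\cdot|$, with $f(\psi)g(\psi)$ added to the semi-inner product, and that space has reproducing kernel $K$ by Theorem 10.20 of \cite{We}.

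\subsection{Error convergence rate}\label{sec:rate}

For $Y\sim F$, put $T(R)=\E\big[|Y|\,\mathbf{1}\{|Y|>R\}\big]$ and $m_3=(\E|Y|^3)^{1/3}$.

\begin{theorem}[Error rate]\label{thm:main}
Let $F_n$ be the e.d.f.\ of $n\ge1$ support points. For every $R>0$,
\begin{equation}\label{eq:master}
n\,E(F,F_n)\le 8\sqrt{p}\,R\,n^{-1/(p+1)}+2\,T(R).
\end{equation}
If $m_3<\infty$, then for every $g\in\G$,
\begin{equation}\label{eq:rate}
I(g;F,F_n)\le(10\sqrt{p}\,m_3)^{1/2}\,\|g\|_{\G}\;n^{-1/2-1/(3p+3)}.
\end{equation}
In particular, \eqref{eq:MJ} then holds for every $\alpha>1$, with no condition on eigenvalues.
\end{theorem}

We need two standard facts, and prove both. The first is the kernel form of the energy distance (see \cite{SSGF} and Theorem 4 of \cite{MJ}). The second is the variance formula behind stratified sampling, stated so that the strata may overlap.

\begin{lemma}[Koksma--Hlawka]\label{lem:kh}
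Let $G$ have finite mean, and let $h_G=\int K_x\,d(G-F)(x)$. Then $\|h_G\|_{\G}^2=E(F,G)$, and $I(g;F,G)\le\|g\|_{\G}\sqrt{E(F,G)}$ for all $g\in\G$.
\end{lemma}

\begin{proof}
From $\langle K_x,K_y\rangle_{\G}=K(x,y)$ we get
\begin{equation}\label{eq:iso}
\|K_x\|_{\G}^2=1+2|x-\psi|,\qquad \|K_x-K_y\|_{\G}^2=2|x-y|.
\end{equation}
So $x\mapsto K_x$ is continuous and square integrable under $F$ and $G$, and $h_G$ exists as a Bochner integral. Its squared norm is $\iint K\,d(G-F)\,d(G-F)$. Since $G-F$ has total mass zero, only the term $-|x-y|$ of $K$ contributes, which gives $E(F,G)$. Finally, $\int g\,d(G-F)=\langle g,h_G\rangle_{\G}$, and Cauchy--Schwarz applies.
\end{proof}

\begin{lemma}[Variance]\label{lem:var}
Let $X_1,\dots,X_n$ be independent random points whose laws add up to $nF$, and let $X_i'$ be an independent copy of $X_i$. Then support points satisfy
\[
n^2E(F,F_n)\le\sum_{i=1}^n\E|X_i-X_i'|.
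\]
\end{lemma}

\begin{proof}
Let $G$ be the e.d.f.\ of the $X_i$. These lie in $\mathcal{X}$ almost surely, so $E(F,F_n)\le E(F,G)$. As the laws add up to $nF$, we have $nh_G=\sum_i(K_{X_i}-\E K_{X_i})$, a sum of independent centered vectors. Their variances add, so by Lemma \ref{lem:kh} and \eqref{eq:iso},
\[
n^2\,\E[E(F,G)]=\sum_{i=1}^n\tfrac12\,\E\|K_{X_i}-K_{X_i'}\|_{\G}^2=\sum_{i=1}^n\E|X_i-X_i'|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=\lfloor n^{1/(p+1)}\rfloor$, and partition $[-R,R]^p$ into $L^p$ cubes of side $2R/L$. For each cube $A$ with $F(A)>0$, draw $\lfloor nF(A)\rfloor$ points from $F(\cdot\mid A)$. The leftover measure
\[
\nu=nF-\sum_A\lfloor nF(A)\rfloor\,F(\cdot\mid A)
\]
satisfies $0\le\nu\le nF$, and $\nu(A)<1$ for every cube. Its total mass $r$ is the number of points still to be drawn. If $r>0$, draw them from $\nu/r$. All draws are independent, and their laws add up to $nF$.

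In Lemma \ref{lem:var}, a point drawn from a cube contributes at most the diameter $2\sqrt{p}\,R/L$. The $r$ leftover points together contribute at most $2\int|x|\,d\nu$, by the triangle inequality. On $[-R,R]^p$ we have $|x|\le\sqrt{p}\,R$, and $\nu$ has mass at most $L^p$ there. Outside, $|x|>R$ and $\nu\le nF$. Hence
\[
n^2E(F,F_n)\le 2\sqrt{p}\,R\Big(\frac nL+L^p\Big)+2n\,T(R).
\]
Since $L^p\le n/L$ and $L\ge\frac12n^{1/(p+1)}$, this proves \eqref{eq:master}.

Now let $0<m_3<\infty$, the case $m_3=0$ being trivial. Use $T(R)\le m_3^3/R^2$ and take $R=m_3\,n^{1/(3p+3)}$. Then \eqref{eq:master} gives $nE(F,F_n)\le10\sqrt{p}\,m_3\,n^{-2/(3p+3)}$, and Lemma \ref{lem:kh} gives \eqref{eq:rate}. This implies \eqref{eq:MJ}, because $n^{-1/(3p+3)}(\log n)^{(\alpha-1)/2}\to0$.
\end{proof}

As for constants, \eqref{eq:rate} shows that \eqref{eq:MJ} holds with implied constant $1$ once $n$ exceeds a threshold depending only on $\alpha$, $p$ and $m_3$. It also holds for all $n\ge2$ with a constant of the form $C_{\alpha,p}\sqrt{m_3}$. A bound valid for all $n$ must contain some such scale factor, since dilating $F$ by $t$ multiplies the minimal energy by $t$.

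\subsection{Other tail conditions and convergence in distribution}

Inequality \eqref{eq:master} also yields the other two large-sample theorems of \cite{MJ}.

\begin{corollary}[Tails and consistency]\label{cor}
Let $F_n$ be the e.d.f.\ of support points, and let $g\in\G$.
\begin{enumerate}
\item[(a)] If $T(R)=\mathcal{O}(R^{-\beta})$ for some $\beta>0$, and $\gamma=\beta/(\beta+1)$, then
\[
I(g;F,F_n)=\mathcal{O}\{\|g\|_{\G}\,n^{-1/2-\gamma/(2p+2)}\}.
\]
If $\mathcal{X}$ is bounded, the same holds with $\gamma=1$.
\item[(b)] For every $F$ with finite mean, $I(g;F,F_n)=o(n^{-1/2})$ uniformly over $\|g\|_{\G}\le1$, and $F_n$ converges weakly to $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine \eqref{eq:master} with Lemma \ref{lem:kh}. For (a), take $R=n^{1/\{(\beta+1)(p+1)\}}$, or a fixed large $R$ if $\mathcal{X}$ is bounded. For (b), let $n\to\infty$ and then $R\to\infty$ to get $nE(F,F_n)\to0$. The space $\G$ contains every smooth compactly supported function, by its Fourier description (Theorems 8.16 and 10.21 of \cite{We}). Convergence of the integrals of these functions implies weak convergence, since $F_n$ and $F$ are probability measures.
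\end{proof}

Part (b) contains Theorem 2 of \cite{MJ}, and part (a) replaces the logarithms in their Theorem 6 by powers of $n$. Indeed, the tail hypothesis of that theorem gives $\int_{|x-y|>r}\E|x-Y|\,dF(x)=\mathcal{O}(r^{-\beta})$ for fixed $y\in\mathcal{X}$. Since $\E|x-Y|\ge|x|/2$ for large $|x|$, taking $r=R/2$ shows that $T(R)=\mathcal{O}(R^{-\beta})$.

\subsection{Comparison with existing proofs}

The proof in \cite{MJ} shares Lemma \ref{lem:kh} with ours. To bound the energy, it then invokes the weighted chi-square limit of a degenerate V-statistic, and a uniform $o(n^{-1/2})$ rate of convergence to that limit. It also estimates the left tail of the limit, through its Laplace transform and the Paley--Zygmund inequality. A further theorem is needed to check the eigenvalue hypothesis. Here, Lemma \ref{lem:var} and the rounding step replace all of this, and neither a limit theorem nor a spectral decomposition appears.

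The upper bound in \cite{CFFM} also samples independently from strata. It first needs a partition into cells of equal mass and controlled diameter, and uses Ahlfors regularity to get one. To reach general $F$ along that route, one can substitute the decomposition of \cite{Qu}, which extracts $n$ pieces in turn, each at its own scale and truncation radius. The proof of Theorem \ref{thm:main} omits this stage altogether: it has one scale, one truncation and no iteration. The price is a smaller power of $n$, which does not matter for \eqref{eq:MJ}.

\section{Sharpening the exponent}\label{sec:sharp}

For comparison, we carry out the longer route just described. Nothing above depends on this section. The greedy decomposition is that of Chevallier \cite{Ch} and Quattrocchi \cite[Section 5]{Qu}. We replace their pigeonhole step by an average over balls, which makes the constant independent of $p$.

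\begin{theorem}[Sharp exponent]\label{thm:sharp}
If $m_3<\infty$, then support points satisfy
\[
E(F,F_n)\le43\,m_3\,n^{-1-\min\{1/p,\,2/3\}}\qquad\text{for all }n,p\ge1.
\]
\end{theorem}

\begin{proof}
Assume $m_3>0$, and put $s=1/p+1/3$ and $\nu_n=nF$. Suppose that $0\le\nu_j\le nF$ has mass $j\ge2$. Let $B$ be the closed ball of radius $R=m_3(2n/j)^{1/3}$ about the origin. By Markov's inequality, $\nu_j(B)\ge j/2$.

Let $t=(2/j)^{1/p}$, and let $Z$ be uniform on $B$. For $x\in B$, the set $(1-t)x+tB$ lies in $B$ and within distance $2tR$ of $x$, so $\mathbb{P}(|Z-x|\le2tR)\ge t^p$. By Fubini's theorem, the closed ball of radius $2tR$ about $Z$ has expected $\nu_j$-mass at least $t^pj/2=1$. Some such ball $D$ therefore has $\nu_j(D)\ge1$. Set $G_j=\nu_j(\cdot\cap D)/\nu_j(D)$ and $\nu_{j-1}=\nu_j-G_j\ge0$. Repeat down to $j=2$, and set $G_1=\nu_1$.

The distributions $G_j$ add up to $nF$. For independent $X_j,X_j'\sim G_j$,
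\[
\E|X_j-X_j'|\le4m_3\,n^{1/3}(2/j)^s.
\]
For $j\ge2$ the right side is the diameter of $D$, and for $j=1$ the bound follows from $\E|X_1|^3\le nm_3^3$. If $p\ge2$, then $s\le5/6$ and $\sum_{j\le n}j^{-s}\le6n^{1-s}$. If $p=1$, then $s=4/3$ and the sum is at most $4$. Lemma \ref{lem:var} finishes the proof, as $24\cdot2^{5/6}$ and $16\cdot2^{4/3}$ are both below $43$.
\end{proof}

The exponent cannot be improved under a third moment alone. For $p\ge2$, the uniform distribution on $[0,1]^p$ has $E(F,F_n)\ge c_p\,n^{-1-1/p}$ for large $n$, with $c_p>0$, by Theorem 1.1(i) of \cite{CFFM}. For $p=1$, recall that $E(F,F_n)=2\int\{F_n(x)-F(x)\}^2dx$ in terms of distribution functions \cite{SR}. Take $1-F(x)=x^{-a}$ for $x\ge1$, where $a>3$. Since $F_n(x)$ is a multiple of $1/n$, we have $|F_n(x)-F(x)|\ge x^{-a}$ for $x\ge(2n)^{1/a}$. Hence $E(F,F_n)\ge c_a\,n^{-2+1/a}$, and $a$ may be arbitrarily close to $3$.

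\section{Conclusion and future work}\label{sec:conc}

The advantage of support points over MC follows from a variance formula and from rounding cell masses on a single grid. This proves the error rate of Mak and Joseph without their eigenvalue hypothesis and with a polynomial gain, and it gives an $o(n^{-1/2})$ error whenever $F$ has a finite mean.

Two questions are left untouched. First, our bounds, like those of \cite{MJ}, concern global minimizers, whereas the algorithms of \cite{MJ} are only guaranteed to reach stationary point sets. It would be useful to know which of these achieve the same rates. Second, the worst-case gain over MC shrinks as $p$ grows. An explanation of the good high-dimensional performance reported in \cite{MJ} is therefore likely to require more structure in $F$ or in the integrand.

\end{document}
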